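\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}[1]{\mathbb{I}\left[#1\right]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Tight Separation Between\\Strategic and Nonstrategic Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonstrategic agents are often modeled by combining rules that each summarize every outcome of a game by one number, called a potential. Convex combinations of such rules are known to differ from quantal best response, but the known results allow the difference to be arbitrarily small. We determine how large it must be. Our main result concerns games that are solved by two rounds of strict dominance. Every confidence-weighted combination of $K$ rules with continuous potentials gives probability at most $K/\sqrt m$ to the only rationalizable action in some such $m\times m$ game. This rate is optimal up to an absolute constant for all $K\ge6$ and $m\ge4$. It follows that these models lie at the largest possible distance from Nash equilibrium, quantal response equilibrium, and level-$k$ play for $k\ge2$. With linear potentials, they cannot beat uniform guessing. We also settle the case of the possibly discontinuous ``non-encoding'' potentials of Wright and Leyton-Brown: (1) their separation for filtered combinations holds without its uniformity hypothesis; (2) no positive gap holds uniformly over that class.
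\end{abstract}

\textbf{Keywords:} behavioral game theory; bounded rationality; level-$k$; iterated dominance; dimension smuggling

\section{Introduction}

Iterative models of play describe strategic agents as responding, through finitely many steps, to level-$0$ agents who do not reason about their opponents \citep{nagel95,camerer04}. These models predict better when level $0$ is given a rich specification \citep{wlb19} or is learned from data \citep{hartford16}. However, a flexible level-$0$ model might do the strategic reasoning itself, and then the fitted levels would tell us little. We thus need a guarantee that it cannot.

\citet{wlb18} gave such a guarantee for \emph{elementary} models, which see each outcome only through a single potential. The potential must be either \emph{dictatorial} or \emph{non-encoding}. They proved that no elementary model responds both to dominance and to the other agent's payoffs (their Theorem~3). Convex combinations can do both, but never equal a logit response to a dominance responsive opponent (Theorem~5). The same holds when uninformative components are filtered out, under the further hypothesis that the non-dictatorial potentials are \emph{uniformly} non-encoding (Theorem~6). \citet{deon25} built ElementaryNet, a convex combination of neural networks with linear potentials, on this foundation. They showed that it either ignores the opponent's payoffs or can be made to play badly dominated actions with probability bounded away from zero. These are the strongest separations of which we are aware. They leave open whether combinations can come arbitrarily close to strategic behavior, which for a model fitted to data would be as troubling as equality. \citet{wlb18} also ask whether nonstrategic behavior can be measured in degrees.

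This paper answers both questions. We test a model on games in which the opponent has a dominant action and the agent has a strict best response to it. We allow each component to decide, game by game, how much weight its prediction should receive, and we ask only that the potentials be continuous. With $K$ potentials, the best probability of the correct action that can be guaranteed on $m\times m$ games is
\[
\Theta\bigl(\min\{1,K/\sqrt m\}\bigr)
\]
for all $K\ge6$ and $m\ge4$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Every such model is therefore at total variation distance $1$, in the worst case, from the standard strategic models. For linear potentials, and hence for ElementaryNet, the best guarantee on games with $m$ rows is exactly $1/m$ (Theorem~\ref{thm:linear}).

We then return to arbitrary elementary models. We remove the uniformity hypothesis from the filtering theorem, and allow far more general filters (Theorem~\ref{thm:exact}). We also show that non-encoding alone cannot support a quantitative separation: an average of $K$ elementary models can be within $2/K$ of a strategic model on every game (Theorem~\ref{thm:limits}).

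Several of our tools come from elsewhere. Regularity conditions are a classical defense against dimension smuggling in message spaces \citep{mount74}, and continuous maps to a lower dimension are known to have large fibers \citep{landweber16}. Our matching construction uses staircases with disjoint gaps, as in the superposition theorem of \citet{kolmogorov57}. Hiding a different input from each component is the idea behind the parity bound of \citet{minsky69} and the multiparty model of \citet{chandra83}. The use of two payoff vectors of equal potential to confuse a model is due to \citet{wlb18}.

\section{Background}

We first fix notation and recall the definitions of \citet{wlb18}.

\subsection{Normal-Form Games}

All of our games are finite and have two players. (Our separations then also apply to models that are defined for more players.) The agent chooses a row and the opponent chooses a column. We view a game $G$ as a matrix whose cell $(r,c)$ is the point $(u_1(r,c),u_2(r,c))\in\R^2$. For a point $p$, we write $x(p)$ for the agent's payoff and $y(p)$ for the opponent's. We write $[K]=\{1,\dots,K\}$, and $\norm{\cdot}$ is the $\ell_1$ norm. The \emph{distance} between distributions $s$ and $s'$ is their total variation distance $\norm{s-s'}/2$.

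\subsection{Models of Agent Behavior}

A \emph{behavioral model} maps each game to a distribution over one player's actions. Given a model $f_2$ of the opponent, the \emph{logit response} with precision $\lambda\in(0,\infty)$ is the model
\[
q(G)(r)\propto\exp\bigl[\lambda\, u_1(r,f_2(G))\bigr],
\]
where $u_1$ is extended by taking expectations \citep{mckelvey95}. A \emph{best response} to $f_2$ is any model that plays only maximizers of $u_1(\cdot,f_2(G))$.

An action is \emph{$\zeta$-dominant} if it beats every alternative by more than $\zeta$, whatever the other player does. A model is \emph{dominance responsive} if, for some $\zeta>0$, a $\zeta$-dominant action is always its unique most likely action. It is \emph{other responsive} if its output differs on some two games that differ only in the other player's payoffs. A model with both properties is \emph{minimally strategic}.

\subsection{Elementary Models and Their Combinations}

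A \emph{potential} is a function $\varphi:\R^2\to\R$. We write $\varphi(G)$ for the matrix obtained by applying $\varphi$ to every cell, and say that a model is \emph{based on} $\varphi$ if it is a function of $\varphi(G)$.

\begin{definition}[Elementary model]
A potential is \emph{dictatorial} if it depends on at most one coordinate. It is \emph{non-encoding} if, for each coordinate and each $b>0$, some two points of equal potential differ by more than $b$ in that coordinate. A model is \emph{elementary} if it is based on a potential of either kind.
\end{definition}

A \emph{convex combination} of models $f^1,\dots,f^K$ is a model $\sum_k w_kf^k$ with fixed nonnegative weights that sum to $1$. A \emph{filtered} convex combination also has a filter $h$ that maps distributions to $\{0,1\}$. It predicts in proportion to $\sum_k h(f^k(G))\,w_kf^k(G)$, and predicts uniformly if this sum is zero.

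\section{A Test for Strategic Behavior}

To measure how strategic a model is, we use games in which the right action is not in dispute.

\begin{definition}[Solvable game; accuracy]
For $b>0$, a game is \emph{$b$-solvable} if it has a row $r^*$ and a column $c^*$ such that
\begin{align*}
u_2(r,c^*)&\ge u_2(r,c)+b &&\text{for all $r$ and all $c\ne c^*$},\\
u_1(r^*,c^*)&\ge u_1(r,c^*)+b &&\text{for all $r\ne r^*$}.
\end{align*}
The \emph{accuracy} $\acc_b(g,m)$ of a model $g$ is the infimum of $g(G)(r^*)$ over all $b$-solvable $m\times m$ games $G$.
\end{definition}

Only $(r^*,c^*)$ survives two rounds of strict dominance. An agent finds $r^*$ if it expects the opponent to take a clearly dominant action.

\begin{definition}[Decisive model]
A model is \emph{decisive} if, for each game size and each $\eta>0$, there is a $\zeta$ such that in games of that size it gives any $\zeta$-dominant action probability at least $1-\eta$.
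\end{definition}

\begin{lemma}\label{lem:pass}
Let $q$ be a best response or a logit response to a decisive model. Let $(G_b)_{b>0}$ be games of one size, where $G_b$ is $b$-solvable and its row payoffs lie in an interval of length $Cb$ for a fixed $C$. Then $q(G_b)(r^*)\to1$ as $b\to\infty$.
\end{lemma}
\begin{proof}
Let $\eta=1/(2C+2)$. For large $b$, the opponent plays $c^*$ with probability at least $1-\eta$. The expected payoff of $r^*$ then exceeds that of every other row by at least $(1-\eta)b-\eta Cb=b/2$.
\end{proof}

A best response or logit response to any model at all is decisive. Lemma~\ref{lem:pass} thus covers every selection of Nash equilibria or logit quantal response equilibria. It also covers level-$k$ and quantal level-$k$ agents for $k\ge2$, whatever level $0$ may be.\footnote{Dominance responsiveness of the opponent would be too weak to yield a gap. Let the opponent randomize uniformly, except that with probability $\delta/(1+\max u_1-\min u_1)$ it plays a column containing its highest payoff. This model is dominance responsive. As $\delta\to0$, the logit response to it converges uniformly to the logit response to uniform play, which is elementary.}

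\section{Pooled Behavioral Models}

We now define the class to which our main result applies. Each component sees one potential and reports both a prediction and a confidence, in the form of an unnormalized vector of scores.

\begin{definition}[Pooled model]
A \emph{pooled model} with potentials $\varphi_1,\dots,\varphi_K$ is specified by arbitrary functions $s_1,\dots,s_K$, each of which maps a real matrix to a nonnegative vector indexed by its rows. With
\[
S(G)=\sum_{k=1}^K s_k(\varphi_k(G)),
\]
the model predicts $S(G)/\norm{S(G)}$, and predicts uniformly if $S(G)=0$.
\end{definition}

\begin{example}[Convex and filtered combinations]
If $f^k$ is based on $\varphi_k$, then the scores $w_kf^k$ give a convex combination, and the scores $h(f^k)w_kf^k$ give a filtered one.
\end{example}

\begin{example}[Existing level-$0$ models]
The maxmax, maxmin, minimax regret, welfare, and fairness rules of \citet{wlb18} use the potentials $x$, $x+y$, and $|x-y|$. ElementaryNet uses learned linear potentials. All of these potentials are continuous, and each is a function of a linear form.
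\end{example}

A continuous potential need not be dictatorial or non-encoding; $x+\tanh y$ is neither. Our main result allows such potentials as well.

\section{Continuous Pooled Models are Far from Strategic}
\label{sec:continuous}

\subsection{An Upper Bound on Accuracy}

We will build a single game in which each potential, for its own reason, cannot tell $r^*$ from many other rows. We first show that this suffices. A \emph{relabeling} is a permutation of the rows together with a permutation of the columns. A \emph{symmetry} of a matrix is a relabeling that leaves it unchanged.

\begin{lemma}\label{lem:symmetry}
Let $g$ be a pooled model and let $r^*$ be a row of a game $G$. Suppose that for every $k$, the symmetries of $\varphi_k(G)$ carry $r^*$ to at least $d$ distinct rows. Then $g(\pi G)(\pi r^*)\le1/d$ for some relabeling $\pi$.
\end{lemma}
\begin{proof}
Let $A_k(r)=\sum_\pi s_k(\varphi_k(\pi G))(\pi r)$, where the sum is over all relabelings. If $\sigma$ is a symmetry of $\varphi_k(G)$, then replacing $\pi$ by $\pi\sigma$ in this sum shows that $A_k(r)=A_k(\sigma r)$. Hence
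\[
d\,A_k(r^*)\le\sum_r A_k(r)=\sum_\pi\norm{s_k(\varphi_k(\pi G))}.
\]
Summing over $k$, we find that some $\pi$ satisfies $d\,S(\pi G)(\pi r^*)\le\norm{S(\pi G)}$. If $S(\pi G)\ne0$, we are done. Otherwise the prediction is uniform over at least $d$ rows.
\end{proof}

The next lemma is the only place where we use continuity. It finds two points $z$ and $e$ such that every potential either confuses $z$ with a point that is worse for the agent, or confuses $e$ with a point that is worse for the opponent.

\begin{lemma}\label{lem:points}
Let $\varphi_1,\dots,\varphi_K$ be continuous, let $b>0$, and let $N=(3K+4)^{2^K}$. There exist a partition of $[K]$ into sets $R$ and $C$, a number $t\ge0$, and points $z$, $e$, $(w_k)_{k\in R}$, $(e_k)_{k\in C}$ in $[0,Nb]^2$ such that
\begin{enumerate}
\item $\varphi_k(w_k)=\varphi_k(z)$ for $k\in R$, and $\varphi_k(e_k)=\varphi_k(e)$ for $k\in C$;
\item $x(e)$ and every $x(w_k)$ are at most $x(z)-b$;
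\item every $y(e_k)$ is at most $t$, while $y(z)$ and every $y(w_k)$ lie in $[t+b,\,y(e)-b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By rescaling we may take $b=1$. Any sequence of $\ell^2$ real numbers has a weakly monotone subsequence of length $\ell$ \citep{erdos35}. Apply this fact $K$ times to the points $(N-n,n)$, $0\le n\le N$. We obtain points $p_0,\dots,p_{3K+3}$ along which $x$ falls by at least $1$ at each step, $y$ rises by at least $1$ at each step, and every $\varphi_k$ is monotone. Negating a potential does not affect the claim, so we may assume that every $\varphi_k$ is nonincreasing along this sequence.

For $s=0,\dots,K$, let $z^s=p_{K+1+2s}$, $e^s=p_{K+3+2s}$, and $t^s=y(p_{K-s})$. Define the rectangles
\[
\Lambda^s=[0,\,x(z^s)-1]\times[t^s+1,\,y(e^s)-1],\qquad H^s=[0,N]\times[0,t^s].
\]
Say that $k$ \emph{fails at $s$} if $\varphi_k(z^s)\notin\varphi_k(\Lambda^s)$ and $\varphi_k(e^s)\notin\varphi_k(H^s)$. Both images are intervals, by continuity. The rectangle $\Lambda^s$ contains $p_{K+2+2s}$, whose potential is at most $\varphi_k(z^s)$. The rectangle $H^s$ contains $p_0$, whose potential is at least $\varphi_k(e^s)$. So if $k$ fails at $s$, then
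\[
\varphi_k<\varphi_k(z^s)\ \text{on }\Lambda^s\qquad\text{and}\qquad\varphi_k>\varphi_k(e^s)\ \text{on }H^s.
\]

Suppose that $k$ fails at both $s$ and $s'>s$. The point $(0,t^s)$ lies in $H^s\cap\Lambda^{s'}$, and $z^{s'}$ comes no earlier in the sequence than $e^s$. Therefore
\[
\varphi_k(e^s)<\varphi_k(0,t^s)<\varphi_k(z^{s'})\le\varphi_k(e^s),
\]
which is impossible. Each $k$ thus fails at most once, so there is an $s$ at which no $k$ fails. Take $z=z^s$, $e=e^s$, and $t=t^s$. If $\varphi_k(z)\in\varphi_k(\Lambda^s)$, put $k$ in $R$ and choose $w_k\in\Lambda^s$ with $\varphi_k(w_k)=\varphi_k(z)$. Otherwise put $k$ in $C$ and choose $e_k\in H^s$ with $\varphi_k(e_k)=\varphi_k(e)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:upper}
Let $g$ be a pooled model with $K$ continuous potentials. For all $m\ge4$ and $b>0$,
\[
\acc_b(g,m)\le K/\sqrt m.
\]
The bound is witnessed by a game with payoffs in $[0,Nb]$, where $N$ depends only on $K$.
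\end{theorem}
\begin{proof}
Take the points given by Lemma~\ref{lem:points}, and set
\[
d=1+\left\lfloor\frac{2(\sqrt m-1)}{K}\right\rfloor,\qquad B=1+|R|(d-1),\qquad n=1+|C|(d-1).
\]
Since $m\ge4$, we have $d\ge\sqrt m/K$. Moreover,
\[
Bn\le\left(\frac{B+n}{2}\right)^2=\left(1+\frac{K(d-1)}{2}\right)^2\le m.
\]

Let $v$ be the list of $B$ points that consists of $z$ followed by $d-1$ copies of each $w_k$. We build an $m\times m$ game $G$ with $n$ special columns: a column $c^*$, and $d-1$ \emph{decoy} columns for each $k\in C$. Give each special column its own block of $B$ rows, with the blocks disjoint. On its own block, each special column equals $v$. In all other rows, $c^*$ equals $e$ and a decoy for $k$ equals $e_k$. The remaining $m-n$ columns equal $(0,0)$ throughout. For instance, on their three blocks, $c^*$ and decoys for $k$ and $l$ read
\[
\begin{pmatrix} v&e_k&e_l\\ e&v&e_l\\ e&e_k&v\end{pmatrix}.
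\]
Let $r^*$ be the row in which $c^*$ contains $z$.

\emph{The game is $b$-solvable.} On the block of $c^*$, the opponent receives at least $t+b$ from $c^*$ and at most $t$ from any other column. In every other row, it receives $y(e)$ from $c^*$ and at most $y(e)-b$ from any other column. Within $c^*$, row $r^*$ is best for the agent by a margin of at least $b$, by part~2 of Lemma~\ref{lem:points}.

\emph{Potentials in $R$ confuse rows.} Let $k\in R$. Each of the $d-1$ rows in which $c^*$ contains a copy of $w_k$ agrees with $r^*$ outside column $c^*$. Since $\varphi_k(w_k)=\varphi_k(z)$, exchanging such a row with $r^*$ is a symmetry of $\varphi_k(G)$.

\emph{Potentials in $C$ confuse columns.} Let $k\in C$. Exchange $c^*$ with a decoy for $k$, and exchange their blocks position by position. This is a symmetry of $\varphi_k(G)$, because $\varphi_k(e_k)=\varphi_k(e)$ and every other column is constant on the union of the two blocks. It carries $r^*$ into the decoy's block, and there are $d-1$ decoys.

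Counting the identity, the symmetries of each $\varphi_k(G)$ carry $r^*$ to at least $d$ rows. Relabeling preserves $b$-solvability, so Lemma~\ref{lem:symmetry} gives $\acc_b(g,m)\le1/d\le K/\sqrt m$.
\end{proof}

\begin{corollary}\label{cor:distance}
Let $g$ be a pooled model with $K$ continuous potentials, and let $q$ be a best response or a logit response to a decisive model. For $m\ge4$, the supremum over $m\times m$ games of the distance between $g(G)$ and $q(G)$ is at least $1-K/\sqrt m$. The supremum over all games is $1$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:pass} to the witnesses from Theorem~\ref{thm:upper}, and then let $m\to\infty$.
\end{proof}

\subsection{The Bound is Tight}

The square root in Theorem~\ref{thm:upper} arises because every decoy column needs its own copy of the confusing rows. This cost cannot be avoided, even against unweighted averages of elementary models.

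\begin{theorem}\label{thm:lower}
For all $K\ge6$ and $b>0$, there is a model $g$ that is the average of at most $K$ elementary models, each based on a continuous non-encoding potential, such that for every $m$,
\[
\acc_b(g,m)\ge\tfrac1{1600}\min\{1,K/\sqrt m\}.
\]
\end{theorem}
\begin{proof}
By rescaling we may take $b=3$. Let $J=\lfloor K/6\rfloor$, so that $J\ge K/11$. We use three groups of $2J$ components. Within a group, the first $J$ components find $c^*$ but may be misled about the row. The other $J$ can then recognize $c^*$ by the very cells that mislead the first $J$.

\emph{Building blocks.} Fix an increasing homeomorphism $\tau:\R\to(0,1)$. For group $\gamma\in\{0,1,2\}$, let
\[
U=\Z+\left[\tfrac\gamma3+\tfrac19,\ \tfrac\gamma3+\tfrac29\right].
\]
Choose a continuous $\chi:\R\to[0,1]$ that equals $1$ on $U$ and vanishes outside $\Z+(\frac\gamma3,\frac{\gamma+1}3)$. We omit $\gamma$ from the notation. Observe that at any real number, $\chi$ is nonzero for at most one group.

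Choose pairwise disjoint sets $V_k=\Z+[a_k,a_k']\subset U$ for $k\in[J]$, with $0<a_k<a_k'<1$. Let $\psi_k$ be the continuous function that equals $n$ on $[n-1+a_k',\,n+a_k]$ for each integer $n$ and is linear in between. Then $|\psi_k(s)-s|<1$, and $\psi_k(s)$ is an integer when $s\notin V_k$. Define
\[
P_k(s,t)=\tau\bigl(\psi_k(s)+\tau(t)\bigr).
\]
If $v\in(0,1)$ and $\tau^{-1}(v)$ has fractional part $\phi\ne0$, let $\dec(v)=\tau^{-1}(\phi)$. For all other $v$, let $\dec(v)=-\infty$. We have
\begin{gather}
\tau(s-1)<P_k(s,t)<\tau(s+2),\label{eq:coarse}\\
\dec(P_k(s,t))=t\quad\text{whenever }s\notin V_k.\label{eq:fine}
\end{gather}

\emph{Potentials.} Let $\eta_k:\R\to[0,1]$ be continuous, equal to $1$ outside $V_k$, and equal to $0$ at the midpoint of each interval of $V_k$. Let
\[
\theta(x,y)=(1-\chi(y))\tau(x)-\chi(y)\tau(y),
\]
so that $-\tau(y)\le\theta\le\tau(x)$. Where $\theta>0$, let $\xi=\tau^{-1}(\theta)$, so that $\xi\le x$. The potentials of the group are
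\[
\alpha_k(x,y)=\eta_k(y)P_k(y,x),\qquad
\beta_k(x,y)=\begin{cases}\theta&\text{if }\theta\le0,\\ P_k(\xi,y)&\text{if }\theta>0.\end{cases}
\]
Each $\alpha_k$ is continuous. So is each $\beta_k$, because $0<P_k(\xi,y)<\tau(\xi+2)\to0$ as $\theta\downarrow0$. The potential $\alpha_k$ vanishes on horizontal lines of arbitrarily large height. The potential $\beta_k$ vanishes somewhere on every segment $\{x\}\times[n,n+1]$ with $n\in\Z$, since $\theta$ changes sign there. Hence both are non-encoding.

\emph{Components.} In a game with $m$ rows, let $D=\lceil\sqrt{8m}/J\rceil$. To \emph{shortlist} a set of candidates by some quantity is to keep the $D$ candidates for which it is largest, or all of them if there are at most $D$. Ties are always broken by index.

The component based on $\alpha_k$ selects the column with the largest $\alpha_k$ in row $1$. It shortlists the rows by $\dec(\alpha_k)$ in that column, and plays uniformly from the shortlist.

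For the component based on $\beta_k$, say that a column \emph{owns} a row if its value of $\beta_k$ in that row is negative and smaller than all others in the row. A column is \emph{heavy} if it owns at least $JD/2$ rows. The component shortlists the heavy columns by $\dec(\beta_k)$ in row $1$, draws one uniformly, and plays the row with the largest $\beta_k$ in that column. If no column is heavy, it plays uniformly. All of the $\beta_k$ in a group have the same negative values in the same cells, so they agree on which columns are heavy. The number of heavy columns is at most $2m/(JD)\le JD/4$.

Let $g$ be the average of all $6J$ components.

\emph{Analysis.} Fix a $3$-solvable game with $m$ rows. Choose a group whose $\chi$ vanishes at both $u_2(r^*,c^*)$ and $u_2(1,c^*)$. Neither number lies in any $V_k$ of this group. Let $n_k$ be the number of rows $r$ with $u_2(r,c^*)\in V_k$. We show that at least $J/4$ components of the group give $r^*$ probability at least $1/D$.

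\begin{enumerate}
\item \emph{$\sum_k n_k<JD/2$.} Then $n_k<D$ for at least $J/2$ values of $k$; fix one. By \eqref{eq:coarse}, for every $c\ne c^*$, the value of $\alpha_k$ at cell $(1,c^*)$ exceeds $\tau(u_2(1,c^*)-1)\ge\tau(u_2(1,c)+2)$, which exceeds its value at $(1,c)$. So the component selects $c^*$. By \eqref{eq:fine}, it decodes the agent's payoff correctly in all rows of $c^*$ other than the $n_k$ exceptional ones, and $r^*$ is not exceptional. At most $n_k<D$ rows are ranked ahead of $r^*$, so $r^*$ is shortlisted.

\item \emph{$\sum_k n_k\ge JD/2$.} If $u_2(r,c^*)\in U$, then cell $(r,c^*)$ has $\beta_k=-\tau(u_2(r,c^*))$. Every other cell $(r,c)$ has $\beta_k\ge-\tau(u_2(r,c))$, which is strictly larger. So $c^*$ owns row $r$, and it follows that $c^*$ is heavy.

At cell $(r^*,c^*)$ we have $\xi=u_1(r^*,c^*)$. In the other cells of $c^*$, either $\beta_k\le0$ or $\xi\le u_1(r^*,c^*)-3$. By \eqref{eq:coarse}, a component that draws $c^*$ therefore plays $r^*$. It remains to show that at least $J/4$ components shortlist $c^*$.

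If $J=1$, there are at most $D$ heavy columns and all are shortlisted. Suppose that $J\ge2$. Say that $k$ \emph{garbles} column $c$ if cell $(1,c)$ has $\theta>0$ and $\xi\in V_k$. Each column is garbled by at most one $k$. Hence at most $J/4$ values of $k$ garble $D$ or more heavy columns, and at most one garbles $c^*$. At least $3J/4-1\ge J/4$ values of $k$ remain; fix one. By \eqref{eq:fine}, a column $c$ that $k$ does not garble is decoded in row $1$ as either $u_2(1,c)$ or $-\infty$. Column $c^*$ is decoded as $u_2(1,c^*)$, since $\theta>0$ in that cell. Only garbled heavy columns can be ranked ahead of $c^*$, and there are fewer than $D$ of them.
\end{enumerate}

Thus $g(G)(r^*)\ge1/(24D)$. Finally, $D\le2\max\{1,11\sqrt{8m}/K\}\le63\max\{1,\sqrt m/K\}$, and $24\cdot63<1600$.
\end{proof}

\subsection{Linear Potentials}

Theorem~\ref{thm:lower} relies on nonlinear potentials. With the potentials that are used in practice, adding components does not help at all if we allow enough columns.

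\begin{theorem}\label{thm:linear}
Let $g$ be a pooled model with $K$ potentials, each a function of a linear form. For all $m\ge2$ and $b>0$, there is a $b$-solvable $m\times m^K$ game with $g(G)(r^*)\le1/m$. Furthermore, if $q$ is as in Corollary~\ref{cor:distance}, the supremum over games with $m$ rows of the distance between $g(G)$ and $q(G)$ is at least $1-1/m$.
\end{theorem}
\begin{proof}
Each $\varphi_k$ is a function of $x+t_ky$ for some $t_k\in\R$, or else a function of $y$, in which case we set $t_k=0$. Index the rows by $\Z_m$ and the columns by $\Z_m^K$. For $a=(a_0,\dots,a_K)\in\Z_m^{K+1}$, define $G_a$ by
\begin{align*}
u_1(r,c)&=b\,\Ind{r=a_0+c_1+\dots+c_K}-b\sum_{k=1}^K t_k\Ind{c_k=a_k},\\
u_2(r,c)&=b\sum_{k=1}^K\Ind{c_k=a_k}.
\end{align*}
This game is $b$-solvable, with $c^*=(a_1,\dots,a_K)$ and $r^*(a)=a_0+\dots+a_K$.

The matrix $u_1+t_ku_2$ does not depend on $a_k$, and $u_2$ does not depend on $a_0$. So each $\varphi_k(G_a)$ is independent of some coordinate of $a$. As that coordinate varies, $r^*(a)$ visits each row once. Therefore
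\[
m\sum_a S(G_a)(r^*(a))=\sum_a\norm{S(G_a)},
\]
and some $a$ satisfies $m\,S(G_a)(r^*(a))\le\norm{S(G_a)}$. This gives the first claim, including when $S(G_a)=0$. The row payoffs lie in an interval of length $b(1+\sum_k|t_k|)$, so Lemma~\ref{lem:pass} gives the second.
\end{proof}

Uniform randomization attains both bounds, so neither can be improved. The theorem applies to ElementaryNet with any number of components and any parameter values.

\section{Combinations of Arbitrary Elementary Models}

We now drop continuity and ask what can be proved from the original definition of an elementary model.

\subsection{Single Potentials}

For a single component, the argument of \citet[Theorem~3]{wlb18} extends to a characterization.

\begin{proposition}
Some model based on $\varphi$ is minimally strategic iff $\varphi$ depends on $y$ and there is a $B$ such that $\varphi(p)=\varphi(p')$ implies $|x(p)-x(p')|\le B$.
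\end{proposition}
\begin{proof}
If $\varphi$ does not depend on $y$, no model based on it is other responsive. If no $B$ exists, then for any $\zeta$ there are $p,p'$ of equal potential with $x(p)>x(p')+\zeta$. Fill one row of a $2\times2$ game with $p$ and the other with $p'$. Exchanging the rows changes the $\zeta$-dominant action but not the prediction, so the model is not dominance responsive.

Conversely, suppose that both conditions hold. From $\varphi(G)$ we can estimate each of the agent's payoffs to within $B$. Choose $p,p'$ with $x(p)=x(p')$ and $\varphi(p)\ne\varphi(p')$. In games with at least two rows, put probability $2/3$ on the first row that maximizes the estimate in column $1$. Put the remaining $1/3$ on row $1$ if cell $(1,1)$ has potential $\varphi(p)$, and on row $2$ otherwise. A $(2B+1)$-dominant row receives probability at least $2/3$. Changing cell $(1,1)$ from $p$ to $p'$ moves the probability of row $1$ from the set $\{1/3,1\}$ to the set $\{0,2/3\}$.
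\end{proof}

\subsection{Filtering Without Uniformity}

Our exact separation needs much less than non-encoding, and tolerates much more than filtering.

\begin{definition}[Lossy potential]
A potential is \emph{lossy} if either it depends only on $x$, or there are points $p,p'$ with $\varphi(p)=\varphi(p')$ and $x(p)\ne x(p')$.
\end{definition}

Dictatorial and non-encoding potentials are clearly lossy. So are continuous ones. Indeed, if a continuous $\varphi$ has no such pair $p,p'$, then the images of the vertical lines are disjoint intervals. All but countably many of them are single points, so by continuity $\varphi$ depends only on $x$.

\begin{definition}[Switched combination]
A \emph{switched combination} of $f^1,\dots,f^K$ is a model $g(G)=\sum_k w_k(G)f^k(G)$, where $w$ is an arbitrary function from games to a finite set $W\subset\R^K$.
\end{definition}

The weights may be chosen with full knowledge of the game. Every filtered convex combination is a switched combination, once we add the uniform model as a component.

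We use the product Ramsey theorem \citep{erdos64,graham90} in the following form. For every $J\ge0$ and every finite set $W$, there is an $L$ such that each map $[L]^{J+1}\to W$ is constant on some box $\prod_{k=0}^J\{a_k,a_k'\}$ with $a_k<a_k'$ for all $k$.

\begin{theorem}\label{thm:exact}
No switched combination of models based on lossy potentials equals a logit response to a dominance responsive model. In particular, this holds for every filtered convex combination of elementary models.
\end{theorem}
\begin{proof}
Suppose for contradiction that such a combination $g$ equals the logit response $q$ with precision $\lambda$ to a model $f_2$ that is dominance responsive with constant $\zeta$. Order the potentials so that for $k\in[J]$ there are $p_k,p_k'$ with $\varphi_k(p_k)=\varphi_k(p_k')$ and $x(p_k)<x(p_k')$, while the others depend only on $x$. Let $M\ge0$ bound the absolute values of the coordinates of these points. Let $L$ be given by the product Ramsey theorem for $J$ and $W$. Let $Q$ be a large integer, and set $N_k=Q^{2^J-2^{k-1}}$.

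\emph{The games.} For $a=(a_0,\dots,a_J)\in[L]^{J+1}$, define a game $G_a$ with $L$ columns and the following rows.
\begin{itemize}
\item For each $k\in[J]$ and $c\in[L]$, there are $LN_k$ \emph{test} rows. Their cell in column $c$ is $p_k'$ in the first $a_kN_k$ of them, and $p_k$ in the rest. In their other cells, the agent's payoff is $0$.
\item For each $v\in\{0,\dots,2^{J+1}-1\}^L$, there is a \emph{probe} row that pays the agent $v_c$ in each column $c$.
\item There are $Q^{2^J}$ further rows that always pay the agent $0$.
\end{itemize}
Wherever we have not yet specified the opponent's payoff, it is $M+2\zeta$ in column $a_0$ and $-M-2\zeta$ in the other columns. Column $a_0$ is then $\zeta$-dominant. For $k\in[J]$, the matrix $\varphi_k(G_a)$ does not depend on $a_k$. The other potential matrices do not depend on $a_0$.

\emph{An alternating sum.} Choose a box on which $w(G_a)$ is constant. Write its games as $G_\epsilon$ for $\epsilon\in\{0,1\}^{J+1}$, where $\epsilon_k=1$ selects the larger value $a_k'$. Each component is independent of some coordinate of $\epsilon$, so
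\begin{equation}\label{eq:alt}
\sum_\epsilon(-1)^{|\epsilon|}q(G_\epsilon)=0.
\end{equation}
Let $\mu_\epsilon=f_2(G_\epsilon)$, and let $Z_\epsilon=\sum_r\exp[\lambda u_1(r,\mu_\epsilon)]$ be the logit denominator in $G_\epsilon$. Let $X_\epsilon=(e^{\lambda\mu_\epsilon(c)})_{c\in[L]}$. Reading \eqref{eq:alt} at the probe rows shows that
\[
\sum_\epsilon(-1)^{|\epsilon|}P(X_\epsilon)/Z_\epsilon=0
\]
for every polynomial $P$ of degree less than $2^{J+1}$ in each variable. Take $P$ to be a product of fewer than $2^{J+1}$ affine functions that equals $1$ at $X_{\mathbf 0}$ and vanishes at every $X_\epsilon\ne X_{\mathbf 0}$. With $\mu=\mu_{\mathbf 0}$ and $E=\{\epsilon:\mu_\epsilon=\mu\}$, we obtain
\begin{equation}\label{eq:class}
\sum_{\epsilon\in E}(-1)^{|\epsilon|}/Z_\epsilon=0.
\end{equation}
The unique mode of $\mu_\epsilon$ is the dominant column, so every $\epsilon\in E$ has $\epsilon_0=0$.

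\emph{The sum cannot vanish.} For $\epsilon\in E$ we have $Z_\epsilon=Z_{\mathbf 0}+\sum_{k=1}^J\epsilon_kt_k$, where
\[
t_k=(a_k'-a_k)N_k\sum_{c=1}^L\Bigl(e^{\lambda\mu(c)x(p_k')}-e^{\lambda\mu(c)x(p_k)}\Bigr).
\]
The sum over $c$ is a positive continuous function of $\mu$ on the simplex, so $t_k=\Theta(N_k)$. The payoffs are bounded independently of $Q$, so $Z_{\mathbf 0}=\Theta(Q^{2^J})$. Here and below, the implied constants do not depend on $Q$, the box, or $\mu$.

Expanding in finite differences gives $1/Z_\epsilon=\sum_{T\subseteq\supp\epsilon}\Delta_T$ for $\epsilon\in E$, where for $T\subseteq[J]$,
\[
\Delta_T=(-1)^{|T|}\,|T|!\,\Bigl(\prod_{k\in T}t_k\Bigr)\int_{[0,1]^T}\Bigl(Z_{\mathbf 0}+\sum_{k\in T}\omega_kt_k\Bigr)^{-|T|-1}d\omega .
\]
Thus $|\Delta_T|=\Theta(Q^{-2^J-\nu(T)})$, where the integers $\nu(T)=\sum_{k\in T}2^{k-1}$ are distinct. Equation~\eqref{eq:class} becomes
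\[
\sum_T c_T\Delta_T=0,\qquad c_T=\sum_{\epsilon\in E:\ \supp\epsilon\supseteq T}(-1)^{|\epsilon|}.
\]
The $c_T$ are integers of absolute value at most $2^J$. They are not all zero, since $c_T=\pm1$ when $T$ is maximal among the supports of elements of $E$. For large $Q$, the nonzero term with the smallest $\nu(T)$ is larger in absolute value than all of the others together, a contradiction.
\end{proof}

\subsection{The Limits of Non-Encoding}

One might hope to combine the generality of Theorem~\ref{thm:exact} with the strength of Theorem~\ref{thm:upper}. This is impossible. Let the opponent play the first column that contains its highest payoff. This maxmax model is both decisive and dominance responsive. Let $q^\lambda$ be the logit response to it, and let $q^\infty$ randomize uniformly over the best responses to it.

\begin{theorem}\label{thm:limits}
For each $K$, there are non-encoding potentials $\varphi_1,\dots,\varphi_K$ with the following properties.
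\begin{enumerate}
\item For each $\lambda\in(0,\infty]$, some average of $K$ models based on them is within distance $2/K$ of $q^\lambda$ on every game.
\item If $K\ge3$, some filtered convex combination of models based on them equals $q^\infty$.
\item If $K\ge3$, then for each $\lambda\in(0,\infty)$, some pooled model with these potentials equals $q^\lambda$.
\item For every model $f$, some filtered convex combination of models based on them equals $f$ on all games with fewer than $K$ cells.
\end{enumerate}
\end{theorem}
\begin{proof}
The intervals $[n^2,n^2+n]$ for $n\ge1$ are disjoint. Let $I_k$ be the union of those with $n\equiv k\pmod K$. For each such $n$, call $(n^2,n^2)$ and $(n^2+n,n^2+n)$ \emph{$k$-points}, and let $\rho_k$ send the second to the first. Let $\rho_k$ fix all other points. Define $\varphi_k=\iota\circ\rho_k$, where $\iota:\R^2\to\R$ is any injection. Then $\varphi_k$ is non-encoding, and a model based on it may be any function of $\rho_k(G)$.

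Games with the same $\rho_k(G)$ differ only by moving payoffs within intervals of $I_k$. Such moves do not affect whether the maximum of a list of payoffs lies in $I_k$. If it lies outside $I_k$, they change neither the maximum nor the positions that attain it. Call $k$ \emph{sure} if the opponent's highest payoff lies outside $I_k$. All but at most one $k$ are sure, and for a sure $k$ the matrix $\rho_k(G)$ determines that payoff and the maxmax column $c^*$.

\emph{Part 1.} Let $f^k(G)=q^\lambda(\rho_k(G))$, and let $D_k$ be the set of rows whose cell in $c^*$ is moved by $\rho_k$. For a sure $k$, the map $\rho_k$ lowers the agent's payoff against $c^*$ in these rows and leaves it unchanged in the others. No row outside $D_k$ loses probability, so $f^k(G)$ is within distance $q^\lambda(G)(D_k)$ of $q^\lambda(G)$. The sets $D_k$ are disjoint, so these distances sum to at most $1$. An unsure $k$ contributes at most $1$ more.

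\emph{Parts 2 and 4.} Given a target model $f$, call $k$ \emph{certain} at $G$ if $f$ is constant on the games $G'$ with $\rho_k(G')=\rho_k(G)$. Let $f^k$ output that constant when $k$ is certain, and the uniform distribution otherwise. Use equal weights and filter out uniform predictions. The result equals $f(G)$ whenever some $k$ is certain at $G$. A game with fewer than $K$ cells contains no $k$-point for some $k$, and that $k$ is certain. For $f=q^\infty$, an index $k$ is certain if it is sure and the agent's highest payoff in $c^*$ lies outside $I_k$. This excludes at most two indices.

\emph{Part 3.} Each component knows whether it is sure, and a sure component knows which others are. Let $k<l$ be the first two sure indices. Component $k$ gives the score $\exp[\lambda u_1(r,c^*)]$ to each row $r$ whose cell in $c^*$ is not a $k$-point. Component $l$, which sees $k$-points exactly, gives the score $\exp[\lambda u_1(r,c^*)]$ to each remaining row $r$. All other scores are zero. The total is proportional to $q^\lambda(G)$.
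\end{proof}

Part~1 shows that Theorem~\ref{thm:upper} fails if continuity is replaced by non-encoding. Parts~2 and~3 show that Theorem~\ref{thm:exact} needs both finite precision and a finite set of weight vectors. Part~4 shows why its proof uses large games: without uniformity, the $2\times2$ witness of \citet[Theorem~6]{wlb18} need not exist once $K\ge5$.

\section{Discussion and Future Work}

We have measured the strategic ability of a model by its accuracy on games that are solved by two rounds of dominance. For pooled models with continuous potentials, the best possible accuracy has order $\min\{1,K/\sqrt m\}$ when $K\ge6$. For linear potentials, nothing beats chance. For arbitrary elementary models, exact separation from logit response survives any finite switching rule, but no uniform gap exists. These results suggest that a designer of level-$0$ models should require continuity of the potentials. It is easy to enforce in a neural network, it permits nonlinear potentials, and it gives a guarantee that approximation cannot erode.

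Some quantitative questions remain. We have not determined the best constant in Theorems~\ref{thm:upper} and~\ref{thm:lower}, nor the optimal rate for $2\le K\le5$. (For $K=1$, the proof of Theorem~\ref{thm:upper} works with $d=m$, and the answer is $1/m$.) Our guarantees also concern the worst case, and the witnesses in Theorem~\ref{thm:upper} may have a ratio of payoff range to margin that is doubly exponential in $K$. It would be useful to know how far this ratio can be reduced, and how much of the separation remains on the small games used in experiments.

\begin{thebibliography}{99}

\bibitem[Camerer et~al.(2004)]{camerer04}
Camerer, C.~F., Ho, T.-H., and Chong, J.-K. (2004). A cognitive hierarchy model of games. \emph{Quarterly Journal of Economics}, 119(3):861--898.

\bibitem[Chandra et~al.(1983)]{chandra83}
Chandra, A.~K., Furst, M.~L., and Lipton, R.~J. (1983). Multi-party protocols. In \emph{ACM Symposium on Theory of Computing}, pages 94--99.

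\bibitem[d'Eon et~al.(2025)]{deon25}
d'Eon, G., Murad, H., Leyton-Brown, K., and Wright, J.~R. (2025). ElementaryNet: A non-strategic neural network for predicting human behavior in normal-form games. arXiv:2503.05925.

\bibitem[Erd\H{o}s(1964)]{erdos64}
Erd\H{o}s, P. (1964). On extremal problems of graphs and generalized graphs. \emph{Israel Journal of Mathematics}, 2:183--190.

\bibitem[Erd\H{o}s and Szekeres(1935)]{erdos35}
Erd\H{o}s, P. and Szekeres, G. (1935). A combinatorial problem in geometry. \emph{Compositio Mathematica}, 2:463--470.

\bibitem[Graham et~al.(1990)]{graham90}
Graham, R.~L., Rothschild, B.~L., and Spencer, J.~H. (1990). \emph{Ramsey Theory}. Wiley, second edition.

\bibitem[Hartford et~al.(2016)]{hartford16}
Hartford, J., Wright, J.~R., and Leyton-Brown, K. (2016). Deep learning for predicting human strategic behavior. In \emph{Advances in Neural Information Processing Systems 29}.

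\bibitem[Kolmogorov(1957)]{kolmogorov57}
Kolmogorov, A.~N. (1957). On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition. \emph{Doklady Akademii Nauk SSSR}, 114:953--956.

\bibitem[Landweber et~al.(2016)]{landweber16}
Landweber, P.~S., Lazar, E.~A., and Patel, N. (2016). On fiber diameters of continuous maps. \emph{American Mathematical Monthly}, 123(4):392--397.

\bibitem[McKelvey and Palfrey(1995)]{mckelvey95}
McKelvey, R.~D. and Palfrey, T.~R. (1995). Quantal response equilibria for normal form games. \emph{Games and Economic Behavior}, 10(1):6--38.

\bibitem[Minsky and Papert(1969)]{minsky69}
Minsky, M. and Papert, S. (1969). \emph{Perceptrons}. MIT Press.

\bibitem[Mount and Reiter(1974)]{mount74}
Mount, K. and Reiter, S. (1974). The informational size of message spaces. \emph{Journal of Economic Theory}, 8(2):161--192.

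\bibitem[Nagel(1995)]{nagel95}
Nagel, R. (1995). Unraveling in guessing games: An experimental study. \emph{American Economic Review}, 85(5):1313--1326.

\bibitem[Wright and Leyton-Brown(2018)]{wlb18}
Wright, J.~R. and Leyton-Brown, K. (2018). A formal separation between strategic and nonstrategic behavior. arXiv:1812.11571. Theorem numbers refer to the revised version that treats filtered combinations.

\bibitem[Wright and Leyton-Brown(2019)]{wlb19}
Wright, J.~R. and Leyton-Brown, K. (2019). Level-0 models for predicting human behavior in games. \emph{Journal of Artificial Intelligence Research}, 64:357--383.

\end{thebibliography}

\end{document}
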